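\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restate}{Theorem~\ref{thm:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Isotropic circles and smooth structures on Stein 4-manifolds]{Isotropic circles and smooth structures\\on Stein 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{4-manifold; Stein structure; contact surgery; open book; isotropic link}
\subjclass[2020]{Primary~57R55, Secondary~57R65, 57R17}

\begin{document}

\begin{abstract}
We give a simpler proof of Yasui's theorem that contact 5-manifolds coarsely distinguish the smooth structures on the Stein pages of their open books. Besides the adjunction inequality, the proof uses only Weinstein handle decompositions and general position. The classification theorem quoted in the original argument is replaced by two short lemmas on isotropic circles, which we prove in full.
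\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A compact Stein 4-manifold $X$ determines a closed contact 5-manifold, namely the one supported by the contact open book $(X,\textnormal{id})$. Ding-Geiges-van Koert~\cite{DGV} developed a diagrammatic calculus for these manifolds, and used it to classify those which have subcritical Stein fillings without 1-handles.

One may ask how much the contact 5-manifold remembers of the smooth structure on $X$. Ozbagci-van Koert~\cite{OV} found infinite families of exotic pages which give distinct contact structures, while Akbulut-Yasui~\cite{AY} found infinite families which give a single one. Yasui then proved the following general result.

\begin{theorem}[Yasui, Theorem~1.1 in \cite{Y}]\label{thm:main}
For each $i\in\mathbb{N}$, let $X_i$ be a compact Stein 4-manifold, and let $(W_i,\xi_i)$ be the contact 5-manifold supported by $(X_i,\textnormal{id})$. Suppose that every $(W_i,\xi_i)$ has a subcritical Stein filling without 1-handles, and that no two of them are contactomorphic. Then infinitely many of the $X_i$ are pairwise non-diffeomorphic.
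\end{theorem}

The proof in \cite{Y} has two parts. The adjunction inequality bounds the first Chern class in terms of the smooth structure, and the classification in \cite[Theorem~4.8]{DGV} recovers the contact manifold from that class. The second part has a long proof. It passes to a 4-dimensional diagram by Cieliebak's splitting theorem~\cite{C}, which depends on Eliashberg's existence and uniqueness theorems for Stein structures. It then unknots the diagram by two moves, obtained from Giroux's stabilization of open books and from Legendrian handle slides~\cite{DG}. Finally it applies the Eliashberg-Fraser classification of Legendrian unknots~\cite{EF}. Ding-Geiges-Zhang~\cite{DGZ} later gave another proof, valid for all simply connected subcritical fillings, which relies on the Cieliebak-Eliashberg uniqueness theorem for flexible Stein structures~\cite[Theorem~15.14]{CE}.

In this paper we prove Theorem~\ref{thm:main} without quoting the classification, any of the results just listed as its ingredients, or any $h$-principle. We leave the attaching circles of the filling in $S^5$, where there is nothing to unknot, and make two observations.
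\begin{itemize}
\item Isotropic links in $S^5$ with the same number of components are isotopic, since links in $\mathbb{C}^2$ are trivial and their areas can be corrected by an explicit formula (Lemma~\ref{lem:links}).
\item After a contact surgery, a parallel copy of the surgery circle bounds a Legendrian disk. Shrinking this disk is a handle slide (Lemma~\ref{lem:slide}).
\end{itemize}
The Euclidean algorithm then leaves a single integer, which the adjunction inequality bounds.

\begin{remark}
$(1)$ The simplification lies in the second part. Like \cite{Y}, we quote the adjunction inequality. Some input which detects exotic smooth structures is unavoidable, since Theorem~\ref{thm:main} itself detects them (\cite[Theorem~5.2]{Y}).\\
$(2)$ Reducing rotation numbers by handle slides is the strategy of \cite{DGV}, and the resulting normal form appears in \cite{AY}. Only our proof of it is different. Lemma~\ref{lem:links} is a special case of Gromov's $h$-principle for subcritical isotropic embeddings~\cite{Gr}, and our direct proof uses the familiar device of inserting many small loops. Lemma~\ref{lem:slide} adapts the usual proof of the smooth handle slide. The Chern class computations follow \cite[Proposition~2.3]{Go} and \cite[Proposition~4.5]{DGV}. The final counting argument, which needs no genus invariant, is that of \cite[Subsection~4.3]{Y}.
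\end{remark}

\section{Stein manifolds, open books and contact surgery}\label{sec:basics}
In this section we fix definitions and state the results that we quote. General references are \cite{Ge} and \cite{CE}. As in \cite{Y}, Stein manifolds are connected. Homology has integer coefficients.

A compact Stein manifold carries a strictly plurisubharmonic Morse function having the boundary as a regular level set. In real dimension six, it is \textit{subcritical without 1-handles} if this function can be chosen with critical points of index $0$ and $2$ only. In real dimension four we have the \textit{adjunction inequality}.

\begin{theorem}[\cite{LM1}, \cite{AM}, \cite{LM2}]\label{thm:adj}
If $\Sigma$ is a closed connected oriented surface of genus $g$, smoothly embedded in a compact Stein 4-manifold $X$ with $[\Sigma]\neq0$ in $H_2(X)$, then
\[
|\langle c_1(X),[\Sigma]\rangle|+[\Sigma]\cdot[\Sigma]\leq 2g-2.
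\]
\end{theorem}

Let $(W,\xi)$ be supported by $(X,\textnormal{id})$. We need only two features of the definition (see \cite[Section~2]{DGV}). As a smooth manifold, $W=\partial(X\times D^2)$. On $X\times S^1$ we have $\xi=\ker(\lambda_X+d\theta)$, where $d\lambda_X$ is the symplectic form of $X$.

Next we recall contact surgery. Circles are parametrized by $t\in\mathbb{R}/2\pi\mathbb{Z}$, and links have ordered components. An embedded circle $K$ in a contact 5-manifold $(M,\xi)$ is \textit{isotropic} if it is tangent to $\xi$. A \textit{framing} of $K$ is a vector field $\nu$ along $K$ such that $\dot K$ and $\nu$ span a Lagrangian plane of $\xi$. Up to homotopy, this is a trivialization of the conformal symplectic normal bundle of $K$, which is an oriented plane bundle. Hence any other framing is homotopic to $\nu+k$, the framing $\nu$ with $k$ twists added, for a unique $k\in\mathbb{Z}$.

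The model of a Weinstein 2-handle~\cite{W} lies in $\mathbb{R}^2\times\mathbb{R}^2\times\mathbb{R}\times\mathbb{R}$, with coordinates $(q,p,u,v)$. Its Liouville form and Liouville vector field are
\[
\lambda=2p\cdot dq+q\cdot dp+\tfrac12(u\,dv-v\,du),\qquad
Y=-q\cdot\partial_q+2p\cdot\partial_p+\tfrac12(u\partial_u+v\partial_v).
\]
For a small $\varepsilon>0$, take a smooth function $h$ with $h(0)<0$, $h'>0$ on $[0,\varepsilon^2)$ and $h=1$ on $[\varepsilon^2,\infty)$. The hypersurfaces
\[
H_-=\{|q|^2=1\},\qquad H_+=\{|q|^2=h(|p|^2+u^2+v^2)\}
\]
are transverse to $Y$, so $\lambda$ is a contact form on both. They coincide where $|p|^2+u^2+v^2\geq\varepsilon^2$, and the handle is the region between them. A neighborhood of any framed isotropic circle $(K,\nu)$ can be identified with a neighborhood in $H_-$ of the circle $\{p=0,\ u=v=0\}$ framed by $\partial_u$. \textit{Contact surgery} on $(K,\nu)$ replaces $H_-$ with $H_+$ in this neighborhood.

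We use two basic facts about this construction (\cite{W}, \cite[Sections~2.6 and 6.2]{Ge}, \cite[Chapters~11 and 12]{CE}).
\begin{itemize}
\item[(S1)] Up to contactomorphism, the result of contact surgery on a framed isotropic link is unchanged by isotopies through framed isotropic links.
\item[(S2)] The boundary of a subcritical Stein 6-manifold without 1-handles is obtained from the standard $S^5\subset\mathbb{C}^3$ by contact surgery on a (possibly empty) framed isotropic link.
\end{itemize}
Here (S2) is just the handle decomposition given by the Morse function. There is one 0-handle by connectedness, and the 2-handles can be attached simultaneously because a generic isotropic circle misses the 3-dimensional belt spheres.

\section{Contact surgeries on the 5-sphere}\label{sec:surgery}
In this section we prove the two observations stated in the introduction.

\subsection{Isotropic links}
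\begin{lemma}\label{lem:links}
Any two isotropic links in $S^5$ with the same number of components are isotopic through isotropic links.
\end{lemma}
\begin{proof}
Remove a point off the links, and identify its complement with the standard contact $\mathbb{C}^2\times\mathbb{R}$. Let $\omega$ be the symplectic form of $\mathbb{C}^2$. A circle $(\gamma,z)$ is isotropic if and only if $\dot z=\frac12\omega(\gamma,\dot\gamma)$. In this case $\gamma$ is an immersion, and its area
\[
A(\gamma)=\tfrac12\oint\omega(\gamma,\dot\gamma)\,dt
\]
vanishes. Conversely, a link in $\mathbb{C}^2$ whose components have area zero lifts to an isotropic link, uniquely up to vertical translations of the components.

After small generic contact isotopies, the two given links have embedded projections to $\mathbb{C}^2$. Indeed, a double point imposes four conditions on two parameters, and a contact vector field can be prescribed arbitrarily at two distinct points. By general position in $\mathbb{R}^4$, the projections are joined by a smooth isotopy of links, with parameter $s\in[0,1]$, which we take to be constant near $s=0,1$. It suffices to make all areas zero along this isotopy.

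Let $\gamma_s$ be one component, and put $a(s)=A(\gamma_s)$. Take a smooth $\chi\colon[0,1]\to[0,1]$ which vanishes at $0$ and $1$ and equals $1$ on the support of $a$. Over an arc $I$ of the parameter circle, choose a smooth family of unit vectors $e_s(t)$ Hermitian orthogonal to $\dot\gamma_s(t)$. Multiplying $e_s$ by $\exp(i\theta_s(t))$ adds $\dot\theta_s$ to $\omega(e_s,\dot e_s)$, so we may assume $\omega(e_s,\dot e_s)=0$. Choose real functions $f_1,f_2$ supported in the interior of $I$ with $\int f_1\,df_2=1$. They can be taken arbitrarily $C^0$-small: let $(f_1,f_2)$ run $m$ times around a circle of area $1/m$ through the origin. Put
\[
w_s=\bigl(\chi(s)f_1-i\,a(s)f_2\bigr)e_s .
\]
Then $w_0=w_1=0$, and
\[
A(\gamma_s+w_s)=A(\gamma_s)+\oint\omega(w_s,\dot\gamma_s)\,dt+A(w_s)=a(s)+0-\chi(s)a(s)=0.
\]
Do this for every component. Since $w_s$ is normal to $\gamma_s$ and uniformly small, the new link is a section of a tubular neighborhood of the old one. It is therefore embedded for every $s$.
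\end{proof}

For a framed isotropic circle $(K,\nu)$ in $S^5$, the vectors $K(t),\dot K(t),\nu(t)$ span a Lagrangian subspace of $\mathbb{C}^3$, so they form a complex basis. The \textit{rotation number} $r(K,\nu)$ is the winding number of $\det_{\mathbb{C}}(K,\dot K,\nu)$ about $0$. Clearly $r(K,\nu+k)=r(K,\nu)+k$, so each integer is the rotation number of exactly one homotopy class of framings of $K$. By Lemma~\ref{lem:links} and (S1), the following manifold is thus well defined up to contactomorphism.

\begin{definition}
For integers $r_1,\dots,r_n$, let $S(r_1,\dots,r_n)$ be the result of contact surgery on a framed isotropic link in $S^5$ with rotation numbers $r_1,\dots,r_n$. For $n=0$ this is $S^5$.
\end{definition}

\subsection{Handle slides}
\begin{lemma}\label{lem:slide}
The contactomorphism type of $S(r_1,\dots,r_n)$ is unchanged if we permute the entries, change the sign of an entry, or replace $r_2$ with $r_1+r_2$.
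\end{lemma}
\begin{proof}
The first two operations amount to reordering the components and reversing the parameter of a component, and neither affects the surgery. For the third, let $M=S(r_1,r_3,\dots,r_n)$, and consider the model of the surgery on the first circle $(K_1,\nu_1)$. The form $\lambda$ restricts to zero on $\{p=0,\ v=0\}$. Hence the surface of revolution
\[
\Delta=\{p=0,\ v=0,\ |q|^2=h(u^2),\ 0<u\leq2\varepsilon\}\subset H_+
\]
is a Legendrian disk in $M$. Its collar $R=\Delta\cap\{u>\varepsilon\}$ lies in the part of $S^5$ untouched by the surgeries.

Shrink $\Delta$ within itself to a small disk $\Delta'\subset R$. The boundaries of the shrinking disks, framed by their outward normals in $\Delta$, form an isotopy of framed isotropic circles in $M$ from $(\partial\Delta,\nu)$ to $(\partial\Delta',\nu')$. Both ends lie in $R\subset S^5$, so they have rotation numbers. The first is $(K_1,\nu_1)$ translated in the $u$-direction in $H_-$, so $r(\partial\Delta,\nu)=r_1$. The second has $r(\partial\Delta',\nu')=0$. Indeed, $\Delta'$ is a Legendrian disk in $S^5$, so the argument of the determinant extends over $\Delta'$ as $x\mapsto\arg\det_{\mathbb{C}}(x,b_1,b_2)$, where $b_1,b_2$ is any oriented basis of $T_x\Delta'$.

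Now add $r_2$ twists to every framing in the isotopy. Contact surgeries on $M$ along the two ends give $S(r_1,r_1+r_2,r_3,\dots,r_n)$ and $S(r_1,r_2,r_3,\dots,r_n)$, and these are contactomorphic by (S1).
\end{proof}

\section{Smooth structures on the pages}\label{sec:proof}
In this section we read off the normal form from the page, and then prove Theorem~\ref{thm:main}. For a manifold $Z$ with a given contact or almost complex structure, let $d(Z)\geq0$ be the generator of the subgroup $\langle c_1,H_2(Z)\rangle$ of $\mathbb{Z}$. This is the divisibility of $c_1$ used in \cite{Y}. It does not depend on the sign of $c_1$, so it is preserved by all contactomorphisms.

\begin{proposition}[cf.\ \cite{DGV}, \cite{AY}]\label{prop:normal}
Let $X$ be a compact Stein 4-manifold. If the contact 5-manifold $(W,\xi)$ supported by $(X,\textnormal{id})$ has a subcritical Stein filling without 1-handles, then it is contactomorphic to $S(d(X),0,\dots,0)$, with $b_2(X)$ entries.
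\end{proposition}
\begin{proof}
By (S2), Lemma~\ref{lem:slide} and the Euclidean algorithm, $(W,\xi)$ is contactomorphic to $S(r,0,\dots,0)$ for some $r\geq0$ and some number $n$ of entries. (Put $r=0$ if $n=0$.) To identify $n$ and $r$, we compute $b_2(W)$ and $d(W)$ in two ways. Note that if a compact oriented 6-manifold $V$ has the homotopy type of a 2-complex, then $H_k(V,\partial V)\cong H^{6-k}(V)=0$ for $k\leq3$, so $H_2(\partial V)\to H_2(V)$ is an isomorphism.

First let $V$ be $D^6$ with the $n$ handles attached, so that $TV|_W\cong\xi\oplus\mathbb{C}$. The line bundle $\Lambda^3_{\mathbb{C}}TV$ is trivialized by the standard basis over $D^6$, and by $\partial_{q_1}\wedge\partial_{q_2}\wedge\partial_u$ over each handle. Along an attaching circle $(K,\nu)$, the field $Y=-q\cdot\partial_q$ is identified with the radial Liouville field of $D^6$, so the latter section is a real multiple of $K\wedge\dot K\wedge\nu$. Thus $c_1(V)$ takes the values $\pm r,0,\dots,0$ on the basis of $H_2(V)$ given by the handles. Hence $b_2(W)=n$ and $d(W)=r$.

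Next let $V=X\times D^2$. The composite $X\times\{1\}\subset W\subset V$ is a homotopy equivalence, so the inclusion of the page induces an isomorphism $H_2(X)\to H_2(W)$. Along the page, $\xi=\ker(\lambda_X+d\theta)$ projects isomorphically onto $TX$ as a symplectic bundle. Hence $b_2(W)=b_2(X)$ and $d(W)=d(X)$.
\end{proof}

\begin{restate}
For each $i\in\mathbb{N}$, let $X_i$ be a compact Stein 4-manifold, and let $(W_i,\xi_i)$ be the contact 5-manifold supported by $(X_i,\textnormal{id})$. Suppose that every $(W_i,\xi_i)$ has a subcritical Stein filling without 1-handles, and that no two of them are contactomorphic. Then infinitely many of the $X_i$ are pairwise non-diffeomorphic.
\end{restate}
\begin{proof}
Let $X$ be the smooth manifold underlying one member of the family. Choose finitely many embedded closed connected oriented surfaces $\Sigma_j\subset X$, of genus $g_j$, whose classes are non-zero and generate $H_2(X)$. Take an integer $N\geq0$ with
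\[
N\geq 2g_j-2+\bigl|[\Sigma_j]\cdot[\Sigma_j]\bigr|\quad\text{for all }j.
\]
By Theorem~\ref{thm:adj}, every Stein structure on $X$, inducing either orientation, satisfies $|\langle c_1,[\Sigma_j]\rangle|\leq N$ for all $j$. Its divisibility is the greatest common divisor of these numbers, and so is at most $N$.

Consequently, if $X_i$ is diffeomorphic to $X$, then Proposition~\ref{prop:normal} shows that $(W_i,\xi_i)$ is one of the manifolds $S(r,0,\dots,0)$ with $b_2(X)$ entries and $0\leq r\leq N$. This can happen for at most $N+1$ indices $i$. Each diffeomorphism type therefore occurs finitely many times in the family, so infinitely many types occur.
\end{proof}

\section{An example}
We close with a standard example (cf.\ \cite[Proposition~4.5]{DGV}) in which the bound $r\leq N$ is attained. Let $X$ be the disk bundle over $S^2$ with Euler number $-k\leq-2$. Using the zero section, we can take $N=k-2$. For each $r$ with $0\leq r\leq k-2$ and $r\equiv k\pmod2$, there is a Legendrian unknot in $S^3$ with Thurston-Bennequin number $1-k$ and rotation number $r$. It gives a Stein structure on $X$ without 1-handles and with $d(X)=r$ (\cite{Go}). The contact open book $(X,\textnormal{id})$ is filled by $X\times D^2$, which is subcritical without 1-handles (see the proof of \cite[Proposition~3.1]{DGV}), so it supports $S(r)$ by Proposition~\ref{prop:normal}. Thus this single smooth page gives the $\lfloor k/2\rfloor$ distinct contact manifolds $S(k-2),S(k-4),\dots$.

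\end{document}
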